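\documentclass[12pt]{article}

\usepackage{amsthm,amsmath,amsfonts}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\numberwithin{equation}{section}

\newtheorem{tw}{Theorem}
\newtheorem{lem}{Lemma}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rot}{rot}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}

\title{Steady compressible Navier--Stokes flow in a rectangle\\ with arbitrary friction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the steady isentropic flow of a viscous gas through a rectangle, with Navier slip conditions on the whole boundary and the density prescribed at the inflow. Strong solutions close to a constant flow are known to exist if the friction coefficient is large. We prove that, for nonnegative bulk viscosity, they exist for every friction coefficient $f\ge0$, at all Reynolds and Mach numbers and for all lengths of the rectangle, with no exceptional values. Uniqueness holds in an $H^1$ ball of velocities, with no bound imposed on the density. The remaining hypothesis, closeness of the data to the constant flow, cannot be dropped: we construct compatible data which admit no strong solution.
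\end{abstract}

\section{Introduction and main results}

A fluid which slips along the inflow part of the boundary brings in an amount of kinetic energy that is not determined by the data. In the energy balance this produces a boundary term of the wrong sign, and the usual remedy is to absorb it by friction. In this way Piasecki \cite{P1} constructed strong solutions of the steady compressible Navier--Stokes system near a constant flow in a square, assuming that the friction coefficient is large. The theory was extended to cylinders \cite{P2}, Poiseuille type flows \cite{MP1}, heat conducting fluids \cite{PP} and curved inflow boundaries \cite{MP2}. To our knowledge, all these results need enough friction or viscosity to make the energy estimate coercive.

The difficulty disappears if the whole velocity is prescribed at the inflow, as in the earlier papers \cite{VZ,KK}. For channels with this condition, Guo, Jiang and Zhou \cite{GJZ} treated frictionless walls, Yang \cite{Y} allowed arbitrary wall friction under a lower bound on the viscosity, and Chen, Ju and Pu \cite{CJP} studied the low Mach number limit. For large Dirichlet data and a hard sphere pressure, weak solutions were obtained by Feireisl and Novotn\'y \cite{FN}.

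In this paper we return to the problem of \cite{P1}. The main theorem there has two hypotheses: large friction, and data close to those of the constant flow. We show that the first can be removed and the second cannot.

Let $Q=(0,L)\times(0,1)$. Its boundary $\Gamma$ consists of the closed sides $\Gamma_{in}=\{x_1=0\}$ and $\Gamma_{out}=\{x_1=L\}$, and of the two walls, whose union is $\Gamma_0$. Let $n$ be the outer normal and $\tau$ the counterclockwise tangent. The system is
\begin{equation}\label{main_system}
\begin{array}{ll}
\rho v\cdot\nabla v-\dv\bS(v)+\nabla P(\rho)=0 & \mbox{in } Q,\\
\dv(\rho v)=0 & \mbox{in } Q,\\
n\cdot\bS(v)\tau+f\,v\cdot\tau=b,\qquad v\cdot n=d\qquad & \mbox{on }\Gamma,\\
\rho=\rho_{in} & \mbox{on }\Gamma_{in},
\end{array}
\end{equation}
where $\bS(v)=\mu(\nabla v+\nabla v^T)+\nu\dv v\,\mathbf I$ and $P(\rho)=A\rho^\gamma$. Throughout the paper
\begin{equation}\label{param}
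2<p<\infty,\qquad L,A,\mu>0,\qquad \gamma>1,\qquad \kappa:=2\mu+\nu>0,\qquad f\ge0 .
\end{equation}
The setting of \cite{P1} is $L=A=1$. The constant flow $\bar v=(1,0)$, $\bar\rho=1$ has Reynolds number $1/\mu$ and Mach number $c^{-1/2}$, where $c:=P'(1)=A\gamma$. A \emph{strong solution} is a solution $(v,\rho)\in W^2_p(Q)\times W^1_p(Q)$ with $\rho\ge0$.

Sobolev spaces on $\Gamma$ are understood side by side. We call the data \emph{admissible} if $b\in W^{1-1/p}_p(\Gamma)$, $d\in W^{2-1/p}_p(\Gamma)$, $\rho_{in}\in W^1_p(\Gamma_{in})$, $d=0$ on $\Gamma_0$, and at each corner
\begin{equation}\label{compat}
b|_{\Gamma_{in}\cup\Gamma_{out}}=\mu\,\partial_{x_2}\hat d,\qquad
b|_{\Gamma_0}=f\tau^{(1)}\hat d-\mu\,\partial_{x_2}\hat d,
\qquad\mbox{where }\hat d=(n^{(1)}d)|_{\Gamma_{in}\cup\Gamma_{out}} .
\end{equation}
Condition \eqref{compat} and the $W^1_p$ regularity of $\rho_{in}$ are not stated in \cite{P1}, but both are necessary for the existence of a strong solution near $(\bar v,\bar\rho)$; see Section \ref{Prelim}. The distance of the data from those of the constant flow is
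$$
D_0=\|b-f\tau^{(1)}\|_{W^{1-1/p}_p(\Gamma)}+\|d-n^{(1)}\|_{W^{2-1/p}_p(\Gamma)}+\|\rho_{in}-1\|_{W^1_p(\Gamma_{in})}.
$$

\begin{tw}\label{main}
Assume \eqref{param} and $\mu+\nu\ge0$. There are $\delta,M,C>0$, depending only on the parameters in \eqref{param}, such that for all admissible data with $D_0\le\delta$ the system \eqref{main_system} has a strong solution satisfying
\begin{equation}\label{est_main}
\|v-\bar v\|_{W^2_p}+\|\rho-\bar\rho\|_{W^1_p}\le CD_0 .
\end{equation}
It is the only strong solution with $\|v-\bar v\|_{H^1}\le M$. If $f\ge\frac12$, then $M$ may be prescribed arbitrarily, with $\delta$ depending on $M$. If $f\ge\frac12$ and $d=n^{(1)}$, there is no other strong solution at all.

For $-2\mu<\nu<-\mu$ the same conclusions hold for every $f\ge0$ if $A\gamma\ge\frac43$, and otherwise for every $f\ge0$ outside a finite, possibly empty, subset of $(0,\frac12)$.
\end{tw}

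The inequality $\mu+\nu\ge0$ says that the dissipation $\bS(v):\nabla v$ is pointwise nonnegative, so the first part covers all physically admissible viscosities. We do not know whether the finite set in the second part is always empty, nor whether uniqueness among all strong solutions holds for general $d$ or for $f<\frac12$.

One would next like to remove the condition $D_0\le\delta$. This is impossible, however large the friction and the viscosity are.

\begin{tw}\label{nonex}
For any parameters satisfying \eqref{param} there are admissible data for which \eqref{main_system} has no strong solution. They can be chosen so that $\rho_{in}$ is a positive constant and $d$ is a negative constant on $\Gamma_{in}$ and a positive constant on $\Gamma_{out}$.
\end{tw}

The main difficulty in Theorem \ref{main} is to show that the linearized system has a trivial kernel when $f<\frac12$. The energy form need not be coercive then, and the friction on the walls prevents separation of variables. We nevertheless expand in Fourier series in $x_2$ and regard the wall friction as a source. Each mode splits into a potential and a rotational part, in the spirit of Lamb's treatment of the Oseen equations \cite{La}. Both parts are governed by cooperative systems of ordinary differential equations, whatever the Mach number. This gives an exponential bound on the upstream influence of the walls. Summing over the modes with Hilbert's inequality, we find that the energy gained at the inflow never exceeds the energy lost on the rest of the boundary.

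The other tools are adapted from the literature. The reduction to a transport equation by the Helmholtz decomposition follows \cite{NP,P1,P2}. The uniqueness proof uses a steady version of the relative energy method \cite{FJN,KNS}. The density bound in the proof of Theorem \ref{nonex} is the effective viscous flux argument of \cite{Li,MPo}. The obstruction behind that theorem is a stagnation point at which the strain is too large compared with the damping in the continuity equation. Competition between these two quantities is familiar from linear transport theory \cite{BV}; here we must show that every possible solution has such a point.

The paper is organized as follows. In Section \ref{Prelim} we reformulate the problem. Section \ref{sec_ker} contains the key result, Theorem \ref{th_ker}, on the kernel of the linearized system. In Section \ref{sec_lin} we solve the linear system in $W^2_p\times W^1_p$. Theorems \ref{main} and \ref{nonex} are proved in Sections \ref{sec_main} and \ref{sec_nonex}. Standard auxiliary facts are collected in the Appendix.

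\section{Preliminaries}\label{Prelim}

Function spaces without a domain refer to $Q$, and $\langle h\rangle$ is the mean of $h$ over $Q$. We write $\rot u=\partial_{x_1}u^{(2)}-\partial_{x_2}u^{(1)}$ and $\nabla^\perp=(-\partial_{x_2},\partial_{x_1})$, and we set
$$
\cV=\{u\in H^1(Q;\mathbf R^2):\ u\cdot n=0\mbox{ on }\Gamma\}.
$$
For $q>2$, let $\mathcal B_q$ be the subspace of $W^{1-1/q}_q(\Gamma)$ of functions vanishing at both ends of each side. A field $u\in\cV\cap W^1_q$ vanishes at the corners, so $u\cdot\tau\in\mathcal B_q$. We have $\dv\bS(u)=\kappa\nabla\dv u+\mu\nabla^\perp\rot u$. Since the sides are flat,
$$
n\cdot\bS(u)\tau=\mu\rot u\quad\mbox{on }\Gamma\qquad\mbox{for }u\in\cV\cap W^2_q .
$$
We denote by $\cN h$ the gradient of the solution of $\Delta\phi=h-\langle h\rangle$ with $\partial_n\phi=0$. Thus
\begin{equation}\label{N}
\cN h\in\cV,\qquad \rot\cN h=0,\qquad \dv\cN h=h-\langle h\rangle,\qquad \dv\bS(\cN h)=\kappa\nabla h .
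\end{equation}

Let $v\in W^2_p\subset C^1(\bar Q)$ satisfy $v\cdot n=d$. At a corner we have $v=(\hat d,0)$, $\partial_{x_2}v^{(1)}=\partial_{x_2}\hat d$ and $\partial_{x_1}v^{(2)}=0$. Hence \eqref{compat} says exactly that the slip condition holds at the corners for one, and then for every, such field. In particular \eqref{compat} is necessary. Next, if a strong solution has $\rho,v^{(1)}>0$ in $\bar Q$, then $\log\rho$ solves a transport equation with right-hand side $-\dv v/v^{(1)}\in W^1_p$. Formula \eqref{char} of the Appendix then forces $\rho_{in}\in W^1_p(\Gamma_{in})$.

Given admissible data, choose $v_0=(v_0^{(1)},0)$ with $v_0\cdot n=d$ and $\|v_0-\bar v\|_{W^2_p}\le CD_0$. Then
$$
B:=b-n\cdot\bS(v_0)\tau-f\,v_0\cdot\tau\in\mathcal B_p,\qquad \|B\|_{W^{1-1/p}_p(\Gamma)}\le CD_0 .
$$
Put $v=v_0+u$, $\rho=1+w$ and $w_{in}=\rho_{in}-1$. As long as $v^{(1)},\rho>0$, the system \eqref{main_system} is equivalent to
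\begin{equation}\label{lin}
\begin{array}{ll}
\partial_{x_1}u-\dv\bS(u)+c\nabla w=F & \mbox{in }Q,\\
\partial_{x_1}w+a\,\partial_{x_2}w+\dv u=G & \mbox{in }Q,\\
\mu\rot u+f\,u\cdot\tau=B,\qquad u\cdot n=0\qquad & \mbox{on }\Gamma,\\
w=w_{in} & \mbox{on }\Gamma_{in},
\end{array}
\end{equation}
with
\begin{equation}\label{FG}
\begin{aligned}
a&=\frac{v^{(2)}}{v^{(1)}},\qquad
G=\Big(1-\frac{\rho}{v^{(1)}}\Big)\dv u-\frac{\rho}{v^{(1)}}\dv v_0,\\
F&=(\bar v-\rho v)\cdot\nabla u-\rho v\cdot\nabla v_0+\dv\bS(v_0)+(c-P'(\rho))\nabla w .
\end{aligned}
\end{equation}
In the next two sections we regard \eqref{lin} as a linear system with given $a,F,G,B,w_{in}$.

\section{Uniqueness for the linearized system}\label{sec_ker}

For $u\in\cV$ let $w[u](x)=-\int_0^{x_1}\dv u(t,x_2)\,dt$, and define on $\cV\times\cV$ the bounded form
$$
\bB_f[u,\varphi]=\int_Q\Big\{\partial_{x_1}u\cdot\varphi+\mu\rot u\rot\varphi+(\kappa\dv u-c\,w[u])\dv\varphi\Big\}+f\int_\Gamma u\cdot\varphi .
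$$
By Lemma \ref{lem_korn}, the weak form of \eqref{lin} with $a=0$ and zero data is $w=w[u]$ together with
\begin{equation}\label{weak}
\bB_f[u,\varphi]=0\qquad\mbox{for all }\varphi\in\cV .
\end{equation}
We call $f$ \emph{regular} if $u=0$ is the only solution of \eqref{weak} in $\cV$.

\begin{tw}\label{th_ker}
If $\mu+\nu\ge0$ or $c\ge\frac43$, then every $f\ge0$ is regular. In all cases the values $f\ge0$ which are not regular form a finite subset of $(0,\frac12)$.
\end{tw}

\subsection{The energy inequality}
Since $-w[u]\dv u=\frac12\partial_{x_1}(w[u]^2)$ and $w[u]=0$ on $\Gamma_{in}$, we have
\begin{equation}\label{ene}
\bB_f[u,u]\ge\mu\|\rot u\|_{L_2}^2+\kappa\|\dv u\|_{L_2}^2+\int_\Gamma\Big(f+\frac{n^{(1)}}2\Big)|u|^2 .
\end{equation}
By Lemma \ref{lem_korn}, the form $\bB_f$ is coercive for $f\ge\frac12$, so these values are regular. In the rest of this section $0\le f<\frac12$. We shall show that the boundary integral in \eqref{ene}, although indefinite on $\cV$, is nonnegative on solutions of \eqref{weak}.

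\subsection{Equations for the Fourier modes}
Let $u$ solve \eqref{weak}, let $w=w[u]$, and let $h_0,h_1\in L_2(0,L)$ be the traces of $u^{(1)}$ on the walls $x_2=0$ and $x_2=1$. Fix an integer $m\ge1$ and put $k=m\pi$. In this section we write $x$ for $x_1$. Define
$$
(U,W)(x)=\sqrt2\int_0^1(u^{(1)},w)\cos kx_2\,dx_2,\qquad V(x)=\sqrt2\int_0^1u^{(2)}\sin kx_2\,dx_2 .
$$
These functions belong to $H^1(0,L)$, and $U(0)=W(0)=0$, $W'=-U'-kV$. Set
$$
\Sigma=\mu(V'+kU),\qquad K=\kappa(U'+kV)-cW,\qquad g=-\sqrt2\,f\,\big(h_0+(-1)^mh_1\big).
$$
We test \eqref{weak} with $(\Phi(x)\cos kx_2,0)$ for $\Phi\in H^1_0(0,L)$, and with $(0,\Phi(x)\sin kx_2)$ for $\Phi\in H^1(0,L)$. This shows that $K,\Sigma\in H^1(0,L)$ and
\begin{equation}\label{modes}
(U-K)'+k\Sigma=g,\qquad (V-\Sigma)'+kK=0,\qquad \Sigma(0)=fV(0),\quad \Sigma(L)=-fV(L).
\end{equation}
In the variables
$$
N=V-\Sigma,\qquad J=-k(K+W),\qquad Y=kW,\qquad I=k(K-U)
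$$
the equations decouple:
\begin{gather}
N'=J+Y,\qquad J'=k^2N+kg,\qquad \kappa Y'=J+(1-c)Y,\label{pot}\\
\Sigma'=\Sigma/\mu+I,\qquad I'=k^2\Sigma-kg.\label{rot}
\end{gather}
Moreover, $Y(0)=0$ and $I(0)=-J(0)$.

Let $(s,j,y)$ be the solution of \eqref{pot} with $g=0$ and initial value $(0,1,0)$. Let $r$ solve $r''=r'/\mu+k^2r$ with $r(0)=0$, $r'(0)=1$. Put
$$
\alpha_0=\frac{j(L)}{s(L)},\qquad \alpha_1=\frac1{s(L)},\qquad \beta_0=\frac{r'(L)}{r(L)},\qquad \beta_1=\frac1{r(L)} .
$$

\begin{lem}\label{lem_ode}
On $(0,L]$ we have $s'\ge ks>0$ and $r'\ge kr>0$. The numbers $\alpha_i,\beta_i$ are positive and
\begin{equation}\label{ab}
\alpha_0\ge\alpha_1,\qquad \beta_0^2-\beta_1^2\ge k^2,\qquad \beta_0+\beta_1\ge2\alpha_1 .
\end{equation}
If $\mu+\nu\ge0$, then $\alpha_0\beta_0\ge k^2$. If $c\ge\frac43$, then $\alpha_0\ge k/2$.
\end{lem}

\begin{proof}
The matrix of \eqref{pot} has nonnegative off-diagonal entries, for every value of $c$. Hence solutions of the homogeneous system with nonnegative initial values stay nonnegative. This applies to $(s,j,y)$ and also to $(s',j',y')$, which starts from $(1,0,1/\kappa)$. Therefore $s'\ge j\ge1$, which gives $s(L)\ge L$ and $\alpha_0\ge\alpha_1$. Also $s''=k^2s+y'\ge k^2s$, so $e^{kx}(s'-ks)$ is nondecreasing and $s'\ge ks$. From $\kappa y'+cy=s'$ we obtain
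\begin{equation}\label{y}
\kappa y\le s,\qquad cy\le s' .
\end{equation}

All derivatives of $r$ are nonnegative on $[0,L]$, because its Taylor coefficients at $0$ are. Let $\lambda>k$ be the positive root of $\lambda^2=\lambda/\mu+k^2$. Then $r'-\lambda r=e^{-k^2x/\lambda}>0$, so $r'\ge kr$ and $\beta_0\ge\lambda$. Integrating $r'r''\ge k^2rr'$ gives $\beta_0^2-\beta_1^2\ge k^2$. Since $r'$ is convex, $r(L)\le\frac L2(1+r'(L))$. Thus $\beta_0+\beta_1\ge2/L\ge2\alpha_1$.

If $\mu+\nu\ge0$, then $\kappa\ge\mu$, and \eqref{y} gives $y\le s/\mu$. Hence
$$
(\lambda j-k^2s)'=k^2(\lambda s-j-y)\ge k^2\Big(\frac{k^2}{\lambda}s-j\Big)=-\frac{k^2}\lambda(\lambda j-k^2s).
$$
It follows that $\lambda j\ge k^2s$, so $\alpha_0\ge k^2/\lambda\ge k^2/\beta_0$.

If $c\ge\frac43$, then \eqref{y} gives $j=s'-y\ge s'/4$. Hence $jj'\ge k^2ss'/4$, and $j\ge ks/2$.
\end{proof}

\begin{lem}\label{lem_rel}
Let $\ell_0=(1-f)\alpha_0+f\beta_0$ and $\ell_1=(1+f)\alpha_1-f\beta_1$. Then
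$$
|\ell_0V(0)-\ell_1V(L)|\le k\int_0^L|g(x)|\,e^{-kx}\,dx .
$$
\end{lem}

\begin{proof}
The homogeneous solution of \eqref{pot} starting from $(1,0,0)$ is $(1,0,0)+k^2\int_0^x(s,j,y)$, and its first component is $j$. The homogeneous solutions of \eqref{rot} starting from $(0,1)$ and $(1,0)$ have first components $r$ and $r'$. Duhamel's formula therefore gives
\begin{align*}
N(L)&=N(0)\,j(L)+J(0)\,s(L)+k\int_0^Lg(x)\,s(L-x)\,dx,\\
\Sigma(L)&=\Sigma(0)\,r'(L)-J(0)\,r(L)-k\int_0^Lg(x)\,r(L-x)\,dx .
\end{align*}
We divide by $s(L)$ and $r(L)$, respectively, and add, which eliminates $J(0)$. By the boundary conditions in \eqref{modes} we have $N(0)=(1-f)V(0)$ and $N(L)=(1+f)V(L)$, and we arrive at
$$
\ell_0V(0)-\ell_1V(L)=k\int_0^Lg(x)\Big[\frac{r(L-x)}{r(L)}-\frac{s(L-x)}{s(L)}\Big]dx .
$$
By Lemma \ref{lem_ode}, both quotients lie in $[0,e^{-kx}]$.
\end{proof}

\subsection{Estimate of the boundary term}

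\begin{lem}\label{lem_mode}
Assume that $\mu+\nu\ge0$, or $c\ge\frac43$, or $f=0$. Then
\begin{equation}\label{mode_est}
(1-2f)V(0)^2-(1+2f)V(L)^2\le2f\Big(\int_0^L|h_0+(-1)^mh_1|\,e^{-m\pi x}\,dx\Big)^2 .
\end{equation}
\end{lem}

\begin{proof}
If $f=0$, then $g=0$ and $\alpha_0V(0)=\alpha_1V(L)$, so \eqref{mode_est} follows from $\alpha_0\ge\alpha_1$. Let $0<f<\frac12$. We claim that
\begin{equation}\label{Theta}
\Theta:=\frac{\ell_0^2}{1-2f}-\frac{\ell_1^2}{1+2f}\ge fk^2 .
\end{equation}
Put $\ell_\pm=\ell_0\pm\ell_1$. By \eqref{ab},
\begin{align*}
\ell_+&=(1-f)\alpha_0+(1+f)\alpha_1+f(\beta_0-\beta_1)\ge2\alpha_1,\\
\ell_-&=(1-f)(\alpha_0-\alpha_1)+f(\beta_0+\beta_1-2\alpha_1)\ge f(\beta_0+\beta_1-2\alpha_1)\ge0 .
\end{align*}
In particular $\ell_-+f\ell_+\ge f(\beta_0+\beta_1)$ and $|\ell_1|\le\ell_0$. If $\mu+\nu\ge0$, Lemma \ref{lem_ode} yields
\begin{align*}
(1-4f^2)\Theta&=\ell_+(\ell_-+f\ell_+)+f\ell_-^2\ge f(\beta_0+\beta_1)\ell_+\\
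&\ge f\big[(1-f)\alpha_0\beta_0+f(\beta_0^2-\beta_1^2)\big]\ge fk^2 .
\end{align*}
If $c\ge\frac43$, then $\ell_0\ge k/2$, and $(1-4f^2)\Theta\ge4f\ell_0^2\ge fk^2$. This proves \eqref{Theta}.

The elementary inequality $(a_1^2-a_2^2)(b_1^2-b_2^2)\le(a_1b_1-a_2b_2)^2$ gives
$$
\Theta\,\big[(1-2f)V(0)^2-(1+2f)V(L)^2\big]\le\big(\ell_0V(0)-\ell_1V(L)\big)^2 .
$$
Now \eqref{mode_est} follows from \eqref{Theta}, Lemma \ref{lem_rel} and the definition of $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_ker}]
Assume one of the conditions of Lemma \ref{lem_mode} and sum \eqref{mode_est} over $m\ge1$. On the left we use Parseval's identity and the fact that $u^{(1)}=0$ on the vertical sides. On the right we apply Lemma \ref{lem_hilb} to the even and the odd $m$ separately. This gives
\begin{align*}
(1-2f)\int_{\Gamma_{in}}|u|^2-(1+2f)\int_{\Gamma_{out}}|u|^2
&\le f\int_0^L\big(|h_0+h_1|^2+|h_0-h_1|^2\big)\,dx\\
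&=2f\int_{\Gamma_0}|u|^2 .
\end{align*}
Thus the boundary integral in \eqref{ene} is nonnegative. Since $\bB_f[u,u]=0$, we get $\rot u=\dv u=0$, and $u=0$ by Lemma \ref{lem_korn}.

For general parameters we now know that $f=0$ and all $f\ge\frac12$ are regular. The Lax--Milgram lemma defines an operator $T_0$ on $\cV$ by $\bB_{1/2}[T_0u,\varphi]=\int_\Gamma u\cdot\varphi$. It is compact, because the trace map $\cV\to L_2(\Gamma)$ is. If $f\in(0,\frac12)$ is not regular, then $(\frac12-f)^{-1}>2$ is an eigenvalue of $T_0$. There are only finitely many such eigenvalues.
\end{proof}

\section{Solution of the linear system}\label{sec_lin}

Let $\mathcal X=(\cV\cap W^2_p)\times W^1_p$ and $\mathcal Y=L_p\times W^1_p\times\mathcal B_p\times W^1_p(\Gamma_{in})$.

\begin{tw}\label{th_lin}
Let $f$ be regular. There are $\delta_1,C>0$ with the following property. If $\|a\|_{W^2_p}\le\delta_1$ and $a=0$ on $\Gamma_0$, then for each $\mathcal F=(F,G,B,w_{in})\in\mathcal Y$ the system \eqref{lin} has a unique solution $(u,w)\in\mathcal X$, and
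\begin{equation}\label{est_lin}
\|(u,w)\|_{\mathcal X}\le C\|\mathcal F\|_{\mathcal Y}.
\end{equation}
\end{tw}

\begin{proof}
\textbf{Step 1.} Let $\|a\|_{W^2_p}\le1$. We first look for $(u,w)\in\mathcal X$ such that
$$
-\dv\bS(u)+c\nabla w=F,\qquad \partial_{x_1}w+a\,\partial_{x_2}w+\dv u+\frac c\kappa\langle w\rangle=G,
$$
with $\mu\rot u=B$ on $\Gamma$ and $w=w_{in}$ on $\Gamma_{in}$. By \eqref{N}, the substitution $u=z+\frac c\kappa\cN w$ turns this problem into
\begin{gather*}
-\dv\bS(z)=F,\qquad z\in\cV,\qquad \mu\rot z|_\Gamma=B,\\
\partial_{x_1}w+a\,\partial_{x_2}w+\frac c\kappa w=G-\dv z,\qquad w|_{\Gamma_{in}}=w_{in}.
\end{gather*}
Lemmas \ref{lem_lame}, \ref{lem_N} and \ref{lem_tr} show that it has a unique solution $(u,w)=S_a\mathcal F$, and that $S_a:\mathcal Y\to\mathcal X$ is bounded uniformly in $a$. The operator
$$
\mathcal K(u,w)=\Big(\partial_{x_1}u,\,-\frac c\kappa\langle w\rangle,\,f\,u\cdot\tau,\,0\Big)
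$$
is compact from $\mathcal X$ to $\mathcal Y$, and \eqref{lin} is equivalent to
\begin{equation}\label{fred}
(u,w)+S_a\mathcal K(u,w)=S_a\mathcal F .
\end{equation}

\textbf{Step 2.} Suppose that the a priori estimate \eqref{est_lin} fails for all $\delta_1$ and $C$. Then there are solutions with $\|(u_i,w_i)\|_{\mathcal X}=1$, $a_i\to0$ in $W^2_p$ and $\mathcal F_i\to0$ in $\mathcal Y$. A subsequence converges weakly to a solution of \eqref{lin} with $a=0$ and $\mathcal F=0$. This limit vanishes because $f$ is regular. Hence $\mathcal K(u_i,w_i)\to0$, and \eqref{fred} gives $\|(u_i,w_i)\|_{\mathcal X}\to0$, a contradiction.

The estimate gives uniqueness. Existence then follows from the Fredholm alternative for \eqref{fred}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec_main}

By Theorem \ref{th_ker}, it suffices to prove the conclusions assuming \eqref{param} and that $f$ is regular.

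\medskip
\textbf{Step 1: Existence.} Let $\mathcal D$ be the closed ball of radius $R$ in $\mathcal X$, where $R$ is small and $D_0\le R$. For $(u,w)\in\mathcal D$ define $a,F,G$ by \eqref{FG}. Then $v^{(1)},\rho\ge\frac12$ and $a=0$ on $\Gamma_0$. Since $W^1_p$ and $W^2_p$ are algebras,
$$
\|a\|_{W^2_p}\le CR,\qquad \|F\|_{L_p}+\|G\|_{W^1_p}\le C(D_0+R^2).
$$
Let $T(u,w)$ be the corresponding solution of \eqref{lin}. By Theorem \ref{th_lin}, its norm is at most $C_1(D_0+R^2)$, where we may take $C_1\ge1$. Choosing $R=2C_1D_0$, we get $T(\mathcal D)\subset\mathcal D$ for small $D_0$.

The set $\mathcal D$ is convex and compact in $C^1(\bar Q)\times C(\bar Q)$. For sequences in $\mathcal D$, convergence in this space is equivalent to weak convergence in $\mathcal X$. Along a convergent sequence $(u_i,w_i)\to(u,w)$, the functions $a_i$ and $G_i$ converge uniformly to $a$ and $G$, and $F_i$ converges weakly in $L_p$ to $F$. Every limit point of $T(u_i,w_i)$ thus solves the limiting linear system, and equals $T(u,w)$ by uniqueness. So $T$ is continuous. Schauder's theorem gives a fixed point, and hence a strong solution $(v_*,\rho_*)$ satisfying \eqref{est_main}.

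\medskip
\textbf{Step 2: Control of the density by the velocity.} We may assume that $\frac12\le\rho_*\le2$ and $\rho_*v_*^{(1)}\ge\frac12$. Let $(v,\rho)$ be any strong solution with the same data and $\|v-\bar v\|_{H^1}\le M$. From now on
$$
u=v-v_*\in\cV,\qquad \Pi=P(\rho)-P(\rho_*),
$$
and $C_M$ denotes constants which may depend on $M$, in a nondecreasing way. We claim that
\begin{equation}\label{dens}
\|\Pi\|_{L_2}+\|(\rho-\rho_*)(1+|v|^2)\|_{L_2}\le C_M\|u\|_{H^1}.
\end{equation}

Let $\xi=(\rho-\rho_*)/(\rho+\rho_*)$, so that $|\xi|\le1$ and $\xi=0$ on $\Gamma_{in}$. The two continuity equations give
$$
\dv(\rho_*v)=\dv(\rho_*u),\qquad \rho_*v\cdot\nabla\xi=-\tfrac12(1-\xi^2)\dv(\rho_*u).
$$
For $\chi\in C^1[-1,1]$ we integrate $(L-x_1)\dv(\chi(\xi)\rho_*v)$ over $Q$ and obtain
$$
\int_Q\chi(\xi)\rho_*v^{(1)}+L\chi(0)\int_{\Gamma_{in}}\rho_{in}d
=\int_Q(L-x_1)\Big[\chi(\xi)-\frac{1-\xi^2}2\chi'(\xi)\Big]\dv(\rho_*u).
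$$
Here $\|\dv(\rho_*u)\|_{L_2}\le C\|u\|_{H^1}$ and $\rho_*v^{(1)}\ge\frac12-2|u|$. The choice $\chi(\xi)=\xi^2$ therefore gives
\begin{equation}\label{xi}
\|\xi\|_{L_2}\le C\|u\|_{H^1}.
\end{equation}
Next take $\chi$ with $\chi(0)=1$ and $\chi=0$ on $[\frac12,1]$, and let $E=\{\xi<\frac12\}$. Then
$$
\frac L2\le C\int_E\big(|v|+|\dv(\rho_*u)|\big)\le C_M|E|^{1/2}.
$$
On $E$ we have $\rho\le3\rho_*$, hence $|\Pi|\le C|\xi|$. Consequently
$$
|\langle\Pi\rangle|\le C_M\big(\|\Pi-\langle\Pi\rangle\|_{L_2}+\|\xi\|_{L_2}\big).
$$
The momentum equations give $\nabla\Pi=\dv(\bS(u)-\rho v\otimes v+\rho_*v_*\otimes v_*)$. We apply the Ne\v cas inequality $\|\Pi-\langle\Pi\rangle\|_{L_2}\le C\|\nabla\Pi\|_{H^{-1}}$ (see \cite[Ch.~I]{Te}). Together with \eqref{xi} and the bound on the mean, it yields
\begin{equation}\label{Pi}
\|\Pi\|_{L_2}\le C_M\big(\|u\|_{H^1}+\|(\rho-\rho_*)|v|^2\|_{L_2}\big).
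\end{equation}
Finally, for every $\eta>0$, Young's inequality and $|\xi|\le1$ give
$$
|\rho-\rho_*|(1+|v|^2)\le C|\xi|(1+|\Pi|^{1/\gamma})(1+|u|^2)\le\eta|\Pi|+C_\eta\big(|\xi|+|u|^{2\gamma/(\gamma-1)}\big).
$$
By \eqref{xi} and the Sobolev embedding, the last bracket is bounded in $L_2$ by $C_M\|u\|_{H^1}$. Taking $\eta$ small and using \eqref{Pi}, we obtain \eqref{dens}.

\medskip
\textbf{Step 3: Relative energy.} Subtracting the momentum equations, we get for all $\varphi\in\cV$
\begin{equation}\label{dif}
\int_Q\big\{(\rho v\cdot\nabla u)\cdot\varphi+\bS(u):\nabla\varphi-\Pi\dv\varphi\big\}+f\int_\Gamma u\cdot\varphi
=-\int_Q\big((\rho v-\rho_*v_*)\cdot\nabla v_*\big)\cdot\varphi .
\end{equation}
By \eqref{dens} and \eqref{est_main}, the modulus of the right-hand side is at most $C_MD_0\|u\|_{H^1}\|\varphi\|_{L_2}$. Define
\begin{equation}\label{cE}
\cE=\frac{\Pi-P'(\rho_*)(\rho-\rho_*)}{\gamma-1}.
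\end{equation}
Since $\rho\ge0$ and $\frac12\le\rho_*\le2$, we have $0\le\cE\le C\Pi^2$. The continuity equations imply
\begin{equation}\label{relE}
-\Pi\dv u=\dv(\cE v)+(\gamma-1)\cE\dv v_*+\frac{\rho-\rho_*}{\rho_*}\,u\cdot\nabla P(\rho_*).
\end{equation}
The first term on the right has integral $\int_{\Gamma_{out}}\cE d\ge0$. By \eqref{dens}, the other two are bounded in $L_1$ by $C_MD_0\|u\|_{H^1}^2$. Moreover, $\int_Q(\rho v\cdot\nabla u)\cdot u=\frac12\int_\Gamma\rho d|u|^2$, where $\rho d\ge-1-CD_0$ on $\Gamma_{in}$ and $\rho d\ge0$ elsewhere. Taking $\varphi=u$ in \eqref{dif} and using Lemma \ref{lem_korn}, we find
\begin{equation}\label{gard}
(C^{-1}-C_MD_0)\|u\|_{H^1}^2\le\Big(\frac12-f\Big)\int_{\Gamma_{in}}|u|^2 .
\end{equation}

\medskip
\textbf{Step 4: Uniqueness for $f\ge\frac12$.} Given any $M$, inequality \eqref{gard} shows that $u=0$ once $D_0$ is small enough. Then $\rho=\rho_*$ by \eqref{dens}.

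Now let $d=n^{(1)}$ and let $(v,\rho)$ be an arbitrary strong solution. Then $\tilde u=v-\bar v\in\cV$. Test the momentum equation with $\tilde u$, and use \eqref{cE} and \eqref{relE} with $(\bar v,1)$ in place of $(v_*,\rho_*)$. This gives
$$
\int_Q\bS(\tilde u):\nabla\tilde u+\int_\Gamma\Big(f+\frac{\rho d}2\Big)|\tilde u|^2+\int_\Gamma\cE d=\int_\Gamma(b-f\tau^{(1)})\,\tilde u\cdot\tau .
$$
On $\Gamma_{in}$ we have $\cE\le CD_0^2$ and $f+\rho d/2\ge-CD_0$. Hence $\|\tilde u\|_{H^1}\le CD_0$ for small $D_0$, and the uniqueness just proved applies.

\medskip
\textbf{Step 5: Uniqueness for $f<\frac12$.} Suppose that no pair $(\delta,M)$ has the required property. Then there is a sequence of data with $D_0\to0$, and of solutions $(v_i,\rho_i)\ne(v_{*i},\rho_{*i})$ with $v_i\to\bar v$ in $H^1$. By \eqref{dens}, the numbers $t_i=\|u_i\|_{H^1}$ are positive, and they tend to $0$. Along a subsequence,
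$$
u_i/t_i\rightharpoonup\hat u\quad\mbox{in }\cV,\qquad(\rho_i-\rho_{*i})/t_i\rightharpoonup\hat w\quad\mbox{in }L_2 .
$$
By \eqref{gard} and the compactness of the trace, $\hat u\ne0$.

For $\phi\in C^1(\bar Q)$ vanishing on $\Gamma_{out}$ we have $\int_Q\big((\rho_i-\rho_{*i})v_i+\rho_{*i}u_i\big)\cdot\nabla\phi=0$. Dividing by $t_i$ and passing to the limit gives $\int_Q(\hat w\,\partial_{x_1}\phi+\hat u\cdot\nabla\phi)=0$. This means that $\hat w=w[\hat u]$.

The sequence $\Pi_i/t_i$ is bounded in $L_2$, and $\|\cE_i\|_{L_1}\le Ct_i^2$. So \eqref{cE} shows that $\Pi_i/t_i\rightharpoonup c\hat w$. Also $\rho_iv_i\to\bar v$ in $L_2$ by \eqref{dens}. We divide \eqref{dif} by $t_i$ and obtain in the limit $\bB_f[\hat u,\varphi]=0$ for smooth $\varphi\in\cV$, and by density for all $\varphi\in\cV$. This contradicts the regularity of $f$ and completes the proof. \qed

\section{Proof of Theorem \ref{nonex}}\label{sec_nonex}

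The data will describe a slow and rarefied flow. Its velocity must then be close to a multiple of the following solution of the Lam\'e system.

\begin{lem}\label{lem_V}
There are a field $V\in W^2_p$ and a point $y^*=(y_1^*,0)$, with $0<y_1^*<L$, such that:
\begin{enumerate}
\item[(i)] $\dv\bS(V)=0$, and $\dv V>0$ in $\bar Q$;
\item[(ii)] $V\cdot n=V_0\cdot n$ on $\Gamma$, where $V_0=(a_0+a_1x_1,0)$ with constants $a_0,a_1>0$;
\item[(iii)] $V^{(1)}(x_1,0)>0$ for $x_1<y_1^*$, $V(y^*)=0$, and
$\dv V(y^*)+(1-\frac2p)\,\partial_{x_1}V^{(1)}(y^*)<0$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\zeta=x_1+ix_2$. For $0<t<1$ let
$$
\Xi(\zeta)=\log(\zeta+t)+\log(\zeta+t-i)+\log(\zeta-L-t)+\log(\zeta-L-t-i),
$$
with arguments in $(-\frac\pi2,\frac\pi2)$ in the first two terms and in $(\frac\pi2,\frac{3\pi}2)$ in the last two. Define $\theta$ and $\omega$ by
$$
\kappa\theta={\rm Im}\,\Xi,\qquad \mu\omega={\rm Re}\,\Xi(0)-{\rm Re}\,\Xi .
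$$
Then $0<\theta<4\pi/\kappa$ in $\bar Q$, and $\omega$ vanishes at all four corners by symmetry. The Cauchy--Riemann equations read $\kappa\nabla\theta+\mu\nabla^\perp\omega=0$.

Let $W_0\in\cV\cap W^2_p$ be given by Lemma \ref{lem_lame} with $F=0$ and $B=\mu\omega|_\Gamma$. The function $\rot W_0$ is harmonic and equals $\omega$ on $\Gamma$. Hence $\rot W_0=\omega$, and so $\dv W_0=\theta-\langle\theta\rangle$. Put $a_1=\langle\theta\rangle$ and $W=W_0+(a_1x_1,0)$, so that $\dv W=\theta$.

By Lemma \ref{lem_korn}, $W_0=\cN\theta+\nabla^\perp\Psi$, where $\Delta\Psi=\omega$ and $\Psi|_\Gamma=0$. As $t\to0$, the function $\Xi$ stays bounded in $L_4$, while ${\rm Re}\,\Xi(0)\to-\infty$. By Lemma \ref{lem_N},
$$
W=\mu^{-1}|{\rm Re}\,\Xi(0)|\,\nabla^\perp\Psi_0+O(1)\quad\mbox{uniformly in }\bar Q,
$$
where $-\Delta\Psi_0=1$ and $\Psi_0|_\Gamma=0$. Hopf's lemma gives $\partial_{x_2}\Psi_0(L/2,0)>0$. Therefore $W^{(1)}(L/2,0)\to-\infty$.

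Choose $\lambda$ with $(1-\frac2p)\lambda>4\pi/\kappa$, and then $t$ so that $W^{(1)}(L/2,0)+\lambda L/2<-1$. The function $W^{(1)}(x_1,0)+\lambda x_1$ vanishes at $x_1=0$. Let $y_1^*\in(0,L/2)$ be the first point where it equals $-1$. Put $a_0=1+\lambda y_1^*$ and $V=W+(a_0,0)$. Then $V(y^*)=0$, and $V^{(1)}(x_1,0)>\lambda(y_1^*-x_1)$ for $x_1<y_1^*$. Thus $\partial_{x_1}V^{(1)}(y^*)\le-\lambda$, and (i)--(iii) follow.
\end{proof}

For $\eta>0$ let $\epsilon=\eta^{1+1/\gamma}$ and consider the data
$$
b=\eta\,\big(n\cdot\bS(V)\tau+f\,V\cdot\tau\big),\qquad d=\eta\,V\cdot n,\qquad \rho_{in}=\eta^{1/\gamma}\epsilon .
$$
They are admissible by Section \ref{Prelim}. We show that there is no strong solution when $\eta$ is small. Suppose that one exists for a sequence $\eta\to0$, and write it as $(\eta v,\eta^{1/\gamma}\rho)$. With $u=v-V\in\cV$ and $P=P(\rho)$ we have
\begin{equation}\label{scaled}
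\begin{gathered}
\epsilon\rho v\cdot\nabla v-\dv\bS(u)+\nabla P=0,\qquad \dv(\rho v)=0,\\
(\mu\rot u+f\,u\cdot\tau)|_\Gamma=0,\qquad \rho|_{\Gamma_{in}}=\epsilon .
\end{gathered}
\end{equation}
In the rest of this section constants may depend on $V$, but not on $\epsilon$.

\medskip
\textbf{Step 1: Convergence in the energy norm.} Let $U$ be either $V_0$ or $V$, and test \eqref{scaled} with $\varphi=v-U\in\cV$. The continuity equation gives
$$
\int_Q(\rho v\cdot\nabla\varphi)\cdot\varphi\ge-C\epsilon\|\varphi\|_{H^1}^2,\qquad
-\int_QP\dv v=\frac1{\gamma-1}\int_\Gamma P\,v\cdot n\ge-C\epsilon^\gamma .
$$
Hence
\begin{equation}\label{test}
\int_Q\big\{\bS(u):\nabla\varphi+P\dv U+\epsilon(\rho v\cdot\nabla U)\cdot\varphi\big\}+f\int_\Gamma u\cdot\varphi
\le C\epsilon^2\|\varphi\|_{H^1}^2+C\epsilon^\gamma .
\end{equation}
First take $U=V_0$. Since $\int_0^1\rho v^{(1)}dx_2=\epsilon a_0$ for every $x_1$,
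$$
\int_Q(\rho v\cdot\nabla V_0)\cdot\varphi=a_1\int_Q\rho v^{(1)}\big(v^{(1)}-a_0-a_1x_1\big)\ge-C\epsilon .
$$
As $u=\varphi+V_0-V$, Lemma \ref{lem_korn} and \eqref{test} give $\|v\|_{H^1}+\|\rho\|_{L_\gamma}\le C$.

Now take $U=V$. By the bound just proved and the Sobolev embedding, the convective term in \eqref{test} is $O(\epsilon)$. Since $\min\dv V>0$, we conclude that
\begin{equation}\label{conv}
\|u\|_{H^1}\to0,\qquad\langle P\rangle\to0 .
\end{equation}

\medskip
\textbf{Step 2: The flow is expanding.} Write $u=z+\kappa^{-1}\cN P$. By \eqref{N},
\begin{gather}
-\dv\bS(z)=-\epsilon\rho v\cdot\nabla v,\qquad z\in\cV,\qquad \mu\rot z|_\Gamma=-f\,u\cdot\tau,\label{z}\\
\dv v=\dv V+\dv z+\kappa^{-1}(P-\langle P\rangle).\label{divv}
\end{gather}
Fix $2<q_1<q_2<\min\{p,4\}$ so close to $2$ that $\vartheta=2-4/q_2$ satisfies $\vartheta+1/\gamma\le1$. Let $Z=\|z\|_{W^2_{q_1}}$, which is finite.

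If $\max\rho>\epsilon$, the maximum is attained at a point outside $\Gamma_{in}$. The backward trajectory of $v$ from this point stays in $\bar Q$ for some time, so Lemma \ref{lem_traj} shows that $\dv v\le0$ there. In either case \eqref{divv} and \eqref{conv} give $\|P\|_{L_\infty}\le C(1+Z)$. By Lemma \ref{lem_N} and interpolation,
$$
\|u\|_{W^1_4}\le C(1+Z),\qquad \|u\|_{W^1_{q_2}}\le C\|u\|_{H^1}^{1-\vartheta}(1+Z)^\vartheta .
$$
Applying Lemma \ref{lem_lame} to \eqref{z}, we obtain
$$
Z\le C\epsilon\|\rho\|_{L_\infty}\|v\|_{H^1}\|\nabla v\|_{L_{q_2}}+C\|u\|_{W^1_{q_2}}
\le C\big(\epsilon+\|u\|_{H^1}^{1-\vartheta}\big)(1+Z).
$$
Hence $Z\to0$, and $z\to0$ in $C^1(\bar Q)$. Since $P\ge0$, it follows from \eqref{divv} that for small $\epsilon$
$$
\dv v\ge c_0:=\tfrac12\min\dv V>0\qquad\mbox{in }\bar Q .
$$

A backward trajectory can leave $\bar Q$ only through $\Gamma_{in}$. If the one starting at $x$ reaches $\Gamma_{in}$ after a time $T(x)$, then Lemma \ref{lem_traj} gives
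\begin{equation}\label{decay}
\rho(x)\le\epsilon\,e^{-c_0T(x)} .
\end{equation}
If it never does, then $\rho(x)=0$, because $\rho$ is bounded. In particular $\rho\le\epsilon$, and so $v\to V$ uniformly.

\medskip
\textbf{Step 3: The velocity gradient at the stagnation point.} By (i) and (iii), $V^{(1)}(\cdot,0)$ changes sign at its first zero $y_1^*$. So $v^{(1)}(\cdot,0)$ has a first zero $y_1$, the point $y=(y_1,0)$ tends to $y^*$, and $v(y)=0$. Since $v\in C^1(\bar Q)$, the number
$$
\Lambda=\sup_{x\in\bar Q\setminus\{y\}}\frac{|v(x)|}{|x-y|}
$$
is finite. The distance from $y$ to $\Gamma_{in}$ is $y_1$, so Gronwall's inequality gives $|x-y|\ge y_1e^{-\Lambda T(x)}$. By \eqref{decay},
$$
\rho(x)\le\epsilon\min\Big\{1,\frac{|x-y|}{y_1}\Big\}^{c_0/\Lambda},\qquad\mbox{hence}\qquad
\int_Q\frac{P(\rho(x))}{|x-y|^2}\,dx\le C\epsilon^\gamma(1+\Lambda).
$$
Now \eqref{dini} yields
$$
|\cN P(x)-\cN P(y)|\le C\epsilon^\gamma(1+\Lambda)|x-y| .
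$$
As $v=V+z+\kappa^{-1}\cN P$, we get $\Lambda\le C+C\epsilon^\gamma(1+\Lambda)$. Thus $\Lambda\le C$, and $|\nabla\cN P(y)|\le C\epsilon^\gamma$. Therefore
\begin{equation}\label{grad}
\nabla v(y)\to\nabla V(y^*).
\end{equation}

\medskip
\textbf{Step 4: Contradiction.} For fixed $\epsilon$, the trajectory $X(t)$ starting at the origin runs along the wall and tends to $y$ as $t\to\infty$. By Lemma \ref{lem_traj} and the $C^1$ regularity of $v$,
$$
\frac1t\log\rho(X(t))\to-\dv v(y),\qquad \frac1t\log|X(t)-y|\to\partial_{x_1}v^{(1)}(y).
$$
On the other hand $\rho(y)=0$, and Morrey's embedding gives $\rho(X(t))\le C\|\rho\|_{W^1_p}|X(t)-y|^{1-2/p}$. Hence
$$
\dv v(y)+\Big(1-\frac2p\Big)\partial_{x_1}v^{(1)}(y)\ge0 .
$$
For small $\epsilon$ this contradicts \eqref{grad} and Lemma \ref{lem_V}(iii). \qed

\section{Appendix}

\begin{lem}[Korn inequality]\label{lem_korn}
Smooth fields are dense in $\cV$. For $u,\varphi\in\cV$,
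$$
\int_Q\bS(u):\nabla\varphi=\int_Q(\mu\rot u\rot\varphi+\kappa\dv u\dv\varphi),\qquad
\|u\|_{H^1}^2\le C\big(\|\rot u\|_{L_2}^2+\|\dv u\|_{L_2}^2\big).
$$
\end{lem}

\begin{proof}
Extend the first component of a field oddly in $x_1$ and evenly in $x_2$, and the second component with the opposite parities. This identifies $\cV$ with a subspace of $H^1$ on the torus with periods $2L$ and $2$. Partial sums of Fourier series give the density. They also give $\int_Q\partial_{x_1}u^{(1)}\partial_{x_2}\varphi^{(2)}=\int_Q\partial_{x_2}u^{(1)}\partial_{x_1}\varphi^{(2)}$, which implies the stated identity and $\|\nabla u\|_{L_2}^2=\|\rot u\|_{L_2}^2+\|\dv u\|_{L_2}^2$. Poincar\'e's inequality completes the proof.
\end{proof}

\begin{lem}[Lam\'e system]\label{lem_lame}
Let $2<q<\infty$, $F\in L_q$ and $B\in\mathcal B_q$. There is a unique $z\in\cV\cap W^2_q$ with $-\dv\bS(z)=F$ in $Q$ and $\mu\rot z=B$ on $\Gamma$. Moreover,
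$$
\|z\|_{W^2_q}\le C\big(\|F\|_{L_q}+\|B\|_{W^{1-1/q}_q(\Gamma)}\big).
$$
\end{lem}

\begin{proof}
Uniqueness follows from Lemma \ref{lem_korn}. If $B=0$, extend $F$ to the torus with the parities above; the extension has mean zero. The symbol of $-\dv\bS$ has eigenvalues $\mu|\xi|^2$ and $\kappa|\xi|^2$. The Marcinkiewicz multiplier theorem therefore gives a periodic solution in $W^2_q$ with the same parities, and these imply the boundary conditions.

It remains to lift $B$. On each wall $B$ vanishes at the endpoints, so its odd $2L$-periodic extension belongs to $W^{1-1/q}_q$, with a comparable norm (see \cite[\S1.4]{Gr}). The trace theorem on the periodic strip gives $\phi\in W^2_q$ with $-\mu\partial_{x_2}\phi=B$ on both walls. Replacing $\phi$ by its odd part in $x_1$, we obtain a field $(\phi,0)\in\cV$ whose vorticity is $B/\mu$ on the walls and zero on the vertical sides. The vertical sides are treated in the same way.
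\end{proof}

\begin{lem}[Poisson equation]\label{lem_N}
For $1<q<\infty$ and $l=0,1$ we have $\|\cN h\|_{W^{l+1}_q}\le C\|h\|_{W^l_q}$. The solution of $\Delta\Psi=h$, $\Psi|_\Gamma=0$ satisfies $\|\Psi\|_{W^2_q}\le C\|h\|_{L_q}$. For $x,y\in\bar Q$,
\begin{equation}\label{dini}
|\cN h(x)-\cN h(y)|\le C|x-y|\Big(\|h\|_{L_\infty}+\int_Q\frac{|h(x')|}{|x'-y|^2}\,dx'\Big).
\end{equation}
\end{lem}

\begin{proof}
The first two estimates follow by even and odd reflection to the torus, respectively. For \eqref{dini}, extend $h$ evenly to $Q^*=(-L,2L)\times(-1,2)$ and put $H(x)=x/(2\pi|x|^2)$. The reflected field $\cN h$ differs from $\int_{Q^*}H(\cdot-x')h(x')\,dx'$ by a harmonic field which is bounded in $Q^*$ by $C\|h\|_{L_\infty}$. This difference is Lipschitz on $\bar Q$ with constant $C\|h\|_{L_\infty}$.

In the integral, the region $|x'-y|\le2|x-y|$ contributes at most $C|x-y|\,\|h\|_{L_\infty}$. Outside this region, $|H(x-x')-H(y-x')|\le C|x-y|\,|x'-y|^{-2}$. Finally, no reflected copy of a point of $Q$ is closer to $y$ than the point itself.
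\end{proof}

\begin{lem}[transport equation]\label{lem_tr}
Let $\|a\|_{W^2_p}\le R$, $a=0$ on $\Gamma_0$, and $\beta\ge0$. For $h\in W^1_p$ and $w_{in}\in W^1_p(\Gamma_{in})$ there is a unique $w\in W^1_p$ with $\partial_{x_1}w+a\,\partial_{x_2}w+\beta w=h$ and $w|_{\Gamma_{in}}=w_{in}$. Moreover,
$$
\|w\|_{W^1_p}\le C(R,\beta)\big(\|h\|_{W^1_p}+\|w_{in}\|_{W^1_p(\Gamma_{in})}\big).
$$
\end{lem}

\begin{proof}
Let $\psi$ solve $\partial_{x_1}\psi=a(x_1,\psi)$ with $\psi(0,s)=s$. Since $a\in C^1(\bar Q)$ vanishes on the walls, $(x_1,s)\mapsto(x_1,\psi(x_1,s))$ is a bi-Lipschitz map of $Q$ onto itself, with constants controlled by $R$. In these coordinates the problem is equivalent to
\begin{equation}\label{char}
w(x_1,\psi(x_1,s))=e^{-\beta x_1}w_{in}(s)+\int_0^{x_1}e^{-\beta(x_1-t)}h(t,\psi(t,s))\,dt ,
\end{equation}
and all the claims follow from this formula.
\end{proof}

\begin{lem}[density along trajectories]\label{lem_traj}
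Let $v\in W^2_p$ and $\rho\in W^1_p$ satisfy $\dv(\rho v)=0$. Assume that $v^{(2)}=0$ on $\Gamma_0$ and $v^{(1)}>0$ on $\Gamma_{in}\cup\Gamma_{out}$. Then along every trajectory $X$ of $v$ in $\bar Q$,
$$
\rho(X(t))=\rho(X(0))\exp\Big(-\int_0^t\dv v(X(s))\,ds\Big).
$$
\end{lem}

\begin{proof}
Let the subscript $\eta$ denote mollification at scale $\eta$. On compact subsets of $Q$,
$$
|v\cdot\nabla\rho_\eta-(v\cdot\nabla\rho)_\eta|\le C\eta^{1-2/p}\|\nabla v\|_{L_\infty}\|\nabla\rho\|_{L_p}.
$$
Hence $v\cdot\nabla\rho_\eta\to-\rho\dv v$ locally uniformly, which proves the formula for trajectories inside $Q$. It extends to trajectories along the walls, and to endpoints on the vertical sides, by continuity of the flow, of $\rho$ and of $\dv v$.
\end{proof}

\begin{lem}[Hilbert inequality]\label{lem_hilb}
Let $m$ run either over the odd or over the even positive integers. Then for $h\in L_2(0,L)$,
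$$
\sum_m\Big(\int_0^Lh(x)\,e^{-m\pi x}\,dx\Big)^2\le\frac12\int_0^Lh^2\,dx .
$$
\end{lem}

\begin{proof}
Hilbert's inequality \cite[Ch.~IX]{HLP} states that $\sum_{i,l\ge0}|t_it_l|/(i+l+1)\le\pi\sum_it_i^2$. For $m_i=2i+1$ or $m_i=2i+2$ it gives
$$
\int_0^L\Big(\sum_it_ie^{-m_i\pi x}\Big)^2dx\le\sum_{i,l\ge0}\frac{|t_it_l|}{2\pi(i+l+1)}\le\frac12\sum_it_i^2 .
$$
The lemma is the dual statement.
\end{proof}

\begin{thebibliography}{99}
\footnotesize
\bibitem{BV} H. Beir\~ao da Veiga, \emph{Existence results in Sobolev spaces for a stationary transport equation}, Ricerche Mat. 36 suppl. (1987), 173--184.
\bibitem{CJP} T. Chen, Q. Ju, Y. Pu, \emph{On the low Mach number limit of steady Poiseuille-type flows in a rectangular channel}, arXiv:2612.19846.
\bibitem{FJN} E. Feireisl, B. J. Jin, A. Novotn\'y, \emph{Relative entropies, suitable weak solutions, and weak-strong uniqueness for the compressible Navier--Stokes system}, J. Math. Fluid Mech. 14 (2012), 717--730.
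\bibitem{FN} E. Feireisl, A. Novotn\'y, \emph{Stationary solutions to the compressible Navier--Stokes system with general boundary conditions}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018), 1457--1475.
\bibitem{Gr} P. Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}, Pitman, Boston, 1985.
\bibitem{GJZ} Y. Guo, S. Jiang, C. Zhou, \emph{Steady viscous compressible channel flows}, SIAM J. Math. Anal. 47 (2015), 3648--3670.
\bibitem{HLP} G. H. Hardy, J. E. Littlewood, G. P\'olya, \emph{Inequalities}, 2nd ed., Cambridge University Press, 1952.
\bibitem{KK} J. R. Kweon, R. B. Kellogg, \emph{Compressible Navier--Stokes equations in a bounded domain with inflow boundary condition}, SIAM J. Math. Anal. 28 (1997), 94--108.
\bibitem{KNS} Y.-S. Kwon, A. Novotn\'y, V. Satko, \emph{Dissipative solutions to compressible Navier--Stokes equations with general inflow-outflow data: existence, stability and weak strong uniqueness}, arXiv:1905.02667.
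\bibitem{La} H. Lamb, \emph{Hydrodynamics}, 6th ed., Cambridge University Press, 1932.
\bibitem{Li} P.-L. Lions, \emph{Mathematical Topics in Fluid Mechanics, Vol. 2: Compressible Models}, Oxford University Press, 1998.
\bibitem{MP1} P. B. Mucha, T. Piasecki, \emph{Compressible perturbation of Poiseuille type flow}, J. Math. Pures Appl. 102 (2014), 338--363.
\bibitem{MP2} P. B. Mucha, T. Piasecki, \emph{Stationary compressible Navier--Stokes equations with inflow condition in domains with piecewise analytical boundaries}, Pure Appl. Anal. 2 (2020), 123--155.
\bibitem{MPo} P. B. Mucha, M. Pokorn\'y, \emph{On a new approach to the issue of existence and regularity for the steady compressible Navier--Stokes equations}, Nonlinearity 19 (2006), 1747--1768.
\bibitem{NP} A. Novotn\'y, M. Padula, \emph{$L^p$-approach to steady flows of viscous compressible fluids in exterior domains}, Arch. Rational Mech. Anal. 126 (1994), 243--297.
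\bibitem{P1} T. Piasecki, \emph{Steady compressible Navier--Stokes flow in a square}, J. Math. Anal. Appl. 357 (2009), 447--467; arXiv:0901.3996.
\bibitem{P2} T. Piasecki, \emph{On an inhomogeneous slip-inflow boundary value problem for a steady flow of a viscous compressible fluid in a cylindrical domain}, J. Differential Equations 248 (2010), 2171--2198.
\bibitem{PP} T. Piasecki, M. Pokorn\'y, \emph{Strong solutions to the Navier--Stokes--Fourier system with slip-inflow boundary conditions}, ZAMM Z. Angew. Math. Mech. 94 (2014), 1035--1057.
\bibitem{Te} R. Temam, \emph{Navier--Stokes Equations}, North-Holland, Amsterdam, 1977.
\bibitem{VZ} A. Valli, W. M. Zaj\k{a}czkowski, \emph{Navier--Stokes equations for compressible fluids: global existence and qualitative properties of the solutions in the general case}, Comm. Math. Phys. 103 (1986), 259--296.
\bibitem{Y} W. Yang, \emph{On an inhomogeneous slip-inflow boundary value problems for a steady viscous compressible channel flows}, arXiv:2204.08201.
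\end{thebibliography}
\end{document}
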